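\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\M{\mathbb{M}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fp{\mathfrak{p}}
\newcommand\SL{\operatorname{SL}}

\begin{document}
\title{Horocycles and a short proof of the\\ bi-sector ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the pointwise and maximal ergodic theorems of Bowen and Nevo for bi-sector averages on simple Lie groups of real rank one. A single change of variables reduces them to the theorems of Birkhoff and Wiener for one flow. The argument treats all the groups and all measurable sectors at once, and the sectors need not be invariant under the center.
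\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Unipotent flows and ergodic theorems}

Throughout, $G$ is a connected simple Lie group with finite center and real rank one. Our aim is to give a short proof of the theorem of Bowen and Nevo \cite{BN} on averages over sectors of balls and shells in $G$. The ingredients are the classical ergodic theorems for a flow, textbook structure theory, and an identity between $2\times 2$ matrices.

Pointwise ergodic theorems for radial averages on $G$ were first obtained in $L^p$, $p>1$, from estimates of spherical functions \cite{Ne94,Ne97,NS97}. The spectral method also applies to certain non-radial averages on $\SL_2(\R)$ \cite{Ne17}. Bowen and Nevo reached general bi-sectors, and the space $L\log L$, by applying the method of rotations \cite{Pi42} to a horocycle $\{n_s\}$ instead of a geodesic. Theirs is the only earlier proof of the full statement that we know.

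That proof has several stages. It begins with a weighted Birkhoff theorem and the radial case. A compact bi-sector in $\mathrm{PSL}_2(\R)$ is then enlarged until its average is majorized by a convolution of three measures. Two comparison lemmas recover convergence from such one-sided bounds, and the result is carried from compact sets to open sets, Borel sets and bounded densities. The argument is repeated for adjoint groups, with two cases according to the root system. Finite covers are handled last, using the characters of the center.

We keep the horocycle and replace these stages by an exact formula. Let $K$ be a maximal compact subgroup and put $Y=K\times[0,1]\times K$. Each average $\nu_r$ in question can be written as
\begin{equation}\label{eq:idea}
\nu_r f(x)=\int_Y D_r(k,u,l)\, f\big((k\,n_{T_ru}\,l)^{-1}x\big)\,dk\,du\,dl ,
\end{equation}
where $T_r\to\infty$ and \emph{the densities $D_r$ are uniformly bounded and converge in $L^1(Y)$}. Boundedness gives the maximal inequalities. For bounded $f$, Birkhoff's theorem implies that the second factor in \eqref{eq:idea} converges weak$^*$ in $L^\infty(Y)$ for almost every $x$. The pairing of a norm convergent family with a bounded weak$^*$ convergent one converges, and this is the pointwise theorem. The density $D_r$ need not be a product, so the sectors never have to be enlarged or approximated.

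The geometric idea belongs to Bowen and Nevo. From \cite{BN} we take the use of a horocycle in an embedded $\mathfrak{sl}_2(\R)$ and the convergence of its angular coordinates (Lemma 4.9 there), and our proof of the maximal inequalities is in substance theirs. The angular substitution and $L^1$-convergent densities on $K$ also occur inside their comparison argument (Remark 4.3 and Proposition 4.4). Averages of a flow against a dilated density were studied by Kozlov and Treschev \cite{KT03}; see also \cite{BR26}. What we add is the representation \eqref{eq:idea} on a fixed space, and the observation that it makes the comparison arguments and reductions unnecessary.

\subsection{Main results}

Fix a Cartan decomposition $G=KAK$ and any linear parametrization $A=\{a_t\}_{t\in\R}$. For $I\subset\R$ write $A_I=\{a_t:t\in I\}$.

\begin{defn}\label{def:sector}
For $U,V\subset K$ of positive measure and $r,\epsilon>0$, the \textbf{bi-sector averages} $\beta^{U,V}_r$ and $\sigma^{U,V}_{r,\epsilon}$ are the normalized restrictions of Haar measure to $UA_{[0,r]}V$ and $UA_{[r,r+\epsilon]}V$, respectively. (The definition presupposes that these sets are measurable. For Borel $U,V$ they are analytic, so this is automatic.)
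\end{defn}

When $G$ acts on $(X,\mu)$, a probability measure $\nu$ on $G$ acts on functions by $\nu f(x)=\int_G f(g^{-1}x)\,d\nu(g)$. We write $\E[f|G]$ for the conditional expectation on the invariant sets, and $L\log L$ for the space of $f$ with $\int|f|\log^+|f|\,d\mu<\infty$.

\begin{thm}\label{thm:main}
Let $U,V\subset K$ have positive measure, let $\epsilon>0$, and let $\{\nu_r\}_{r>0}$ be either $\{\beta_r^{U,V}\}_{r>0}$ or $\{\sigma_{r,\epsilon}^{U,V}\}_{r>0}$. The following hold in every measure-preserving action of $G$ on a standard probability space $(X,\mu)$.
\begin{enumerate}
\item If $f\in L\log L$, then $\nu_rf\to\E[f|G]$ almost everywhere and in $L^1$ as $r\to\infty$. If $f\in L^p$ with $1<p<\infty$, the convergence holds almost everywhere and in $L^p$.
\item Fix $r_0>0$ and put $\M f=\sup_{r\ge r_0}\nu_r|f|$. Then
\begin{equation}\label{eq:max}
\|\M f\|_p\le C_p\|f\|_p\quad(1<p\le\infty),\qquad
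\|\M f\|_1\le C\Big(1+\int_X|f|\log^+|f|\,d\mu\Big),
\end{equation}
with constants independent of $f$ and of the action.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item This is \cite[Theorem 1.1]{BN}, where $r_0=1$ and $U,V$ are assumed invariant under the center of $G$. A spectral argument for removing that assumption is outlined in \cite[Remark 5.1]{BN}. Our proof does not use the assumption.
\item The $L\log L$ inequality is stated in its usual form, which is equivalent to boundedness of $\M$ from the Orlicz space $L\log L$ to $L^1$. The additive constant is not displayed in \cite{BN}, but $f=1$ shows that it has to be understood there.
\item We prove the theorem for the averages \eqref{eq:nu} below, defined by an arbitrary bounded probability density on $K\times K$. Product densities give \cite[Theorem 5.6]{BN}.
\end{enumerate}
\end{rem}

{\it Plan of the paper.} \S\ref{sec:prelim} states the classical facts that we use and writes the averages in polar coordinates. In \S\ref{sec:horo} we construct the horocycle and establish \eqref{eq:idea}. Theorem \ref{thm:main} is deduced in \S\ref{sec:proof}.

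\section{Preliminaries}\label{sec:prelim}

\subsection{Actions, and the ergodic theorems for flows}

As usual, we take the action map $G\times X\to X$ and all functions on $X$ to be Borel, and $\E[f|G]$ to be strictly invariant \cite[Appendix B]{Zi84}. The formula $(gf)(x)=f(g^{-1}x)$ defines a strongly continuous unitary representation on $L^2(X)$, and $\E[\,\cdot\,|G]$ is the orthogonal projection onto its fixed vectors.

Let $N=\{n_s\}_{s\in\R}$ be a measure-preserving flow on $(X,\mu)$. \textbf{Birkhoff's theorem} \cite{Bi31} says that $\frac1T\int_0^T n_sf\,ds\to\E[f|N]$ almost everywhere as $T\to\infty$, for $f\in L^1$. \textbf{Wiener's dominated ergodic theorem} \cite{Wi39} says that $f^*=\sup_{T>0}\frac1T\int_0^T|n_sf|\,ds$ satisfies
\begin{equation}\label{eq:wiener}
\|f^*\|_p\le c_p\|f\|_p\quad(1<p\le\infty),\qquad
\|f^*\|_1\le c\Big(1+\int_X|f|\log^+|f|\,d\mu\Big),
\end{equation}
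where $c$ is absolute and $c_p$ depends only on $p$.

\subsection{Structure theory and polar coordinates}

Let $\fg=\fk\oplus\fp$ be the Cartan decomposition of the Lie algebra, $\theta$ the Cartan involution, and $a_t=\exp tH$ with $H\in\fp$. The restricted roots are $\pm\alpha$ and possibly $\pm2\alpha$, where we choose the sign so that $\alpha(H)>0$. Rescaling $t$ only rescales $r$, $r_0$ and $\epsilon$, so we may assume $\alpha(H)=2$. Put $m_1=\dim\fg_\alpha\ge1$ and $m_2=\dim\fg_{2\alpha}\ge0$. Let $M$ be the centralizer of $A$ in $K$, and let $dk$, $dl$ denote Haar probability measure on $K$. We use three standard facts.

\begin{enumerate}
\item[(a)] The map $(k,t,l)\mapsto ka_tl$ on $K\times(0,\infty)\times K$ carries $J(t)\,dk\,dt\,dl$ to a Haar measure on $G$, where $J(t)=(\sinh 2t)^{m_1}(\sinh 4t)^{m_2}$ \cite[Ch.~I, Theorem 5.8]{He84}.
\item[(b)] For $t>0$ and $t'\ge0$, we have $ka_tl=k'a_{t'}l'$ if and only if $t=t'$ and $(k,l)=(k'm,m^{-1}l')$ for some $m\in M$ \cite[Theorem 7.39]{Kn02}.
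\item[(c)] For a suitable $E\in\fg_\alpha$, the linear map $\mathfrak{sl}_2(\R)\to\fg$ given by
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\mapsto H,\qquad
\begin{pmatrix}0&1\\0&0\end{pmatrix}\mapsto E,\qquad
\begin{pmatrix}0&0\\1&0\end{pmatrix}\mapsto-\theta E
\]
is a homomorphism of Lie algebras \cite[Proposition 6.52]{Kn02}.
\end{enumerate}

From now on, either $I_r=[0,r]$ for all $r>0$, or $I_r=[r,r+\epsilon]$ for all $r>0$. Given a bounded Borel probability density $\Phi$ on $K\times K$, define probability measures $\nu_r$ on $G$ by
\begin{equation}\label{eq:nu}
\int_G F\,d\nu_r=\frac{1}{\int_{I_r}J}\int_{I_r}\Big(\iint_{K\times K}F(ka_tl)\,\Phi(k,l)\,dk\,dl\Big)J(t)\,dt .
\end{equation}
The bi-sector averages have this form. Indeed, let
\[
\Omega=\{(km,m^{-1}l):k\in U,\ l\in V,\ m\in M\}.
\]
By (b), for $t>0$ the point $ka_tl$ lies in $UA_{I_r}V$ exactly when $t\in I_r$ and $(k,l)\in\Omega$. So $\Omega$ is measurable, by (a) and Fubini's theorem, and its measure $|\Omega|$ is positive because $\Omega\supset U\times V$. By (a), normalized Haar measure on $UA_{I_r}V$ is given by \eqref{eq:nu} with $\Phi$ a Borel version of $1_\Omega/|\Omega|$.

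\section{From bi-sector averages to horocycle averages}\label{sec:horo}

\subsection{A horocycle in polar coordinates}

The first lemma is an explicit form of \cite[Lemma 4.9]{BN}, valid whatever the center of $G$.

\begin{lem}\label{lem:horo}
Let $n_s=\exp sE$. There are continuous paths $w_t,w'_t$ in $K$, $t\ge0$, such that
\begin{equation}\label{eq:horo}
n_{2\sinh t}=w_t\,a_t\,w'_t ,
\end{equation}
and such that $w_t\to e$ and $w'_t\to w$ as $t\to\infty$, for some $w\in K$.
\end{lem}

\begin{proof}
Since $E+\theta E\in\fk$, the elements $k_\gamma=\exp(-\gamma(E+\theta E))$ lie in $K$. Put
\[
\gamma=\arctan e^{-t},\qquad w_t=k_\gamma,\qquad w'_t=k_{\gamma-\pi/2}.
\]
These paths converge to $e$ and $w=k_{-\pi/2}$. For the one-parameter subgroups of $\SL_2(\R)$ that correspond to $k_\gamma$, $a_t$, $n_s$ under (c), equation \eqref{eq:horo} is the identity
\[
\begin{pmatrix}1&\cot\gamma-\tan\gamma\\0&1\end{pmatrix}=
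\begin{pmatrix}\cos\gamma&-\sin\gamma\\ \sin\gamma&\cos\gamma\end{pmatrix}
\begin{pmatrix}\cot\gamma&0\\0&\tan\gamma\end{pmatrix}
\begin{pmatrix}\sin\gamma&\cos\gamma\\-\cos\gamma&\sin\gamma\end{pmatrix}.
\]
In the universal cover of $\SL_2(\R)$, the two sides of \eqref{eq:horo} are therefore lifts of the same path. They agree at $t=0$, where $k_{\pi/4}k_{-\pi/4}=e$, so they agree for all $t$. Now apply the homomorphism from the universal cover to $G$ that integrates (c).
\end{proof}

The same identity shows that $N=\{n_s\}$ and $G$ have the same invariant functions. This is a case of Moore's theorem \cite{Mo66}. We include a proof, whose second half is Mautner's argument \cite{Ma57}.

\begin{lem}\label{lem:moore}
$\E[f|N]=\E[f|G]$ for all $f\in L^2(X)$.
\end{lem}

\begin{proof}
We must show that an $N$-fixed vector $f$ is $G$-fixed. By \eqref{eq:horo}, $a_tw'_tf=w_t^{-1}f$, so
\[
\|a_twf-f\|_2\le\|wf-w'_tf\|_2+\|w_t^{-1}f-f\|_2\longrightarrow0\qquad(t\to\infty).
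\]
Hence $a_bf=\lim_t a_{b+t}wf=f$ for every $b\in\R$. If $g$ is the exponential of a root vector, then $a_tga_{-t}\to e$ as $t$ tends to one of $\pm\infty$, and so $\|gf-f\|_2=\|a_tga_{-t}f-f\|_2\to0$. Thus the stabilizer of $f$ is a closed subgroup whose Lie algebra contains every root space. The subalgebra generated by the root spaces is normalized by the centralizer of $H$, so it is an ideal, and therefore equals $\fg$. As $G$ is connected, it fixes $f$.
\end{proof}

\subsection{The change of variables}

Equip $Y=K\times[0,1]\times K$ with the probability measure $dk\,du\,dl$. Let $[S_r,T_r]$ be the image of $I_r$ under $t\mapsto2\sinh t$. As $r\to\infty$ we have $T_r\to\infty$ and $S_r/T_r\to\kappa<1$, where $\kappa=0$ for balls and $\kappa=e^{-\epsilon}$ for shells.

\begin{prop}\label{prop:key}
There are probability densities $D_r$ on $Y$ such that
\begin{equation}\label{eq:key}
\int_GF\,d\nu_r=\int_Y D_r(k,u,l)\,F(k\,n_{T_ru}\,l)\,dk\,du\,dl
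\end{equation}
for all Borel $F\ge0$, and with the following properties:
\begin{enumerate}
\item $B:=\sup_{r\ge r_0}\|D_r\|_\infty$ is finite for each $r_0>0$;
\item $D_r$ converges in $L^1(Y)$, as $r\to\infty$, to a function $D_\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $t$ and put $s=2\sinh t$. The substitution $(k,l)\mapsto(kw_t,w'_tl)$ preserves $dk\,dl$. By \eqref{eq:horo}, it turns the inner integral in \eqref{eq:nu} into
\[
\iint_{K\times K}F(kn_sl)\,\Phi_s(k,l)\,dk\,dl,\qquad\text{where}\quad \Phi_s(k,l)=\Phi(kw_t,w'_tl).
\]
Translation is continuous in $L^1(K\times K)$, so $\Phi_s$ converges in that space as $s\to\infty$, to $\Phi_\infty(k,l)=\Phi(k,wl)$.

Next, $J(t)\,dt=\psi(s)\,ds$, where
\[
\psi(s)=\frac{J(t)}{2\cosh t}=\sinh t\,(\sinh2t)^{m_1-1}(\sinh4t)^{m_2}.
\]
The function $\psi$ is increasing. Since $s\sim e^t$ at infinity, $\psi(s)$ is asymptotic to a positive multiple of $s^d$, with $d=2m_1+4m_2-1$. Substituting $s=T_ru$, we obtain \eqref{eq:key} with
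\[
D_r(k,u,l)=\frac{\chi_r(u)}{z_r}\,\Phi_{T_ru}(k,l),\qquad
\chi_r(u)=\frac{\psi(T_ru)}{\psi(T_r)}\,1_{[S_r/T_r,\,1]}(u),\qquad
z_r=\int_0^1\chi_r .
\]

Here $0\le\chi_r\le1$, and $\chi_r(u)\to\chi_\infty(u):=u^d1_{[\kappa,1]}(u)$ for $u\ne0,\kappa$. The function $r\mapsto z_r$ is positive and continuous, and it tends to $z_\infty=\int_0^1\chi_\infty>0$. So it is bounded away from zero on $[r_0,\infty)$, which proves (1). For each $u\neq0,\kappa$, the function $D_r(\cdot,u,\cdot)$ converges in $L^1(K\times K)$ to $z_\infty^{-1}\chi_\infty(u)\Phi_\infty$. Bounded convergence in the variable $u$ gives (2).
\end{proof}

\section{Proof of the ergodic theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nu_r$ be any family of the form \eqref{eq:nu}, and let $f\in L\log L$. This includes every $f\in L^p$ with $p>1$. For $x\in X$ and $T>0$, define a function on $Y$ by
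\[
f_{T,x}(k,u,l)=f\big((k\,n_{Tu}\,l)^{-1}x\big)=\big(n_{Tu}(lf)\big)(k^{-1}x).
\]
By \eqref{eq:key}, $\nu_rf(x)=\int_YD_r\,f_{T_r,x}$ whenever $f$ is nonnegative or bounded.

\medskip
{\it Maximal inequalities.} We have $\int_0^1|f_{T,x}(k,u,l)|\,du\le(lf)^*(k^{-1}x)$, so Proposition \ref{prop:key}(1) gives
\[
\M f(x)\le B\iint_{K\times K}(lf)^*(k^{-1}x)\,dk\,dl .
\]
The function $lf$ has the same distribution as $f$, and $k$ preserves $\mu$. Hence \eqref{eq:wiener} and Minkowski's integral inequality give \eqref{eq:max}. (Wherever the right side is finite, \eqref{eq:nu} shows that $\nu_r|f|(x)$ is continuous in $r\ge r_0$. So $\M f$ is almost everywhere a supremum over rational $r$, and is measurable.)

\medskip
{\it Convergence for bounded functions.} Let $f$ be bounded. Subtracting $\E[f|G]$, we may assume that $\E[f|G]=0$. By Lemma \ref{lem:moore}, $\E[lf|N]=\E[lf|G]=0$ for every $l\in K$. Birkhoff's theorem then shows that, for each $(k,l)$ and almost every $x$,
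\begin{equation}\label{eq:birk}
\lim_{T\to\infty}\frac1T\int_0^T\big(n_s(lf)\big)(k^{-1}x)\,ds=0 .
\end{equation}
By Fubini's theorem, almost every $x$ satisfies \eqref{eq:birk} for almost every $(k,l)$. Fix such an $x$. We claim that
\begin{equation}\label{eq:weak}
\lim_{T\to\infty}\int_YD\,f_{T,x}=0\qquad\text{for every }D\in L^1(Y).
\end{equation}
If $D(k,u,l)=1_Q(k,l)1_{[0,b]}(u)$, with $Q\subset K\times K$ Borel and $0<b\le1$, this follows from \eqref{eq:birk} at time $bT$ and bounded convergence on $Q$. Such functions span a dense subspace of $L^1(Y)$, and $|f_{T,x}|\le\sup|f|$, so \eqref{eq:weak} holds in general. Now Proposition \ref{prop:key}(2) gives
\[
|\nu_rf(x)|\le\|D_r-D_\infty\|_{L^1(Y)}\,\sup|f|+\Big|\int_YD_\infty\,f_{T_r,x}\Big|\longrightarrow0 .
\]

\medskip
{\it Convergence in general.} For $f\in L\log L$ and integers $j\ge1$, put $h_j=f1_{\{|f|>j\}}$. Since $f-h_j$ is bounded, almost everywhere we have
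\begin{equation}\label{eq:tail}
\limsup_{r\to\infty}\big|\nu_rf-\E[f|G]\big|\le\M h_j+\big|\E[h_j|G]\big|\qquad\text{for all }j .
\end{equation}
Applying \eqref{eq:max} to $\lambda h_j$, with $\lambda>0$, yields
\[
\|\M h_j\|_1\le\frac C\lambda+C\int_{\{|f|>j\}}|f|\log^+(\lambda|f|)\,d\mu .
\]
Letting $j\to\infty$ and then $\lambda\to\infty$, we see that $\|\M h_j\|_1\to0$. Also $\|h_j\|_1\to0$. So the right side of \eqref{eq:tail} tends to zero in $L^1$, and the left side vanishes almost everywhere.

Finally, $|\nu_rf|\le\M f$ for $r\ge r_0$. By \eqref{eq:max} and dominated convergence, $\nu_rf\to\E[f|G]$ in $L^1$, and also in $L^p$ if $f\in L^p$ with $1<p<\infty$.
\end{proof}

\begin{rem} {\it Sectors and product densities.}
In \cite{BN} the bi-sector average is identified with the measure \eqref{eq:nu} for $\Phi$ proportional to $1_{U\times V}$. At a point $ka_tl$ of the sector, that measure has Haar density proportional to $\int_M1_U(km)1_V(m^{-1}l)\,dm$. This is constant on the sector when $UM=U$ and $MV=V$, but not in general: for $U=K$ it is the proportion of the coset $Ml$ that lies in $V$. This is why we used the set $\Omega$ in \S\ref{sec:prelim}. Since $\Phi$ was arbitrary, the proof covers both measures.
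\end{rem}

\begin{thebibliography}{KT03}

\bibitem[Bi31]{Bi31} Birkhoff, G. D., \textit{Proof of the ergodic theorem}. Proc. Nat. Acad. Sci. USA \textbf{17} (1931), 656--660.

\bibitem[BN15]{BN} Bowen, L. and Nevo, A., \textit{Hyperbolic geometry and pointwise ergodic theorems}. arXiv:1509.09218.

\bibitem[BR26]{BR26} Bychkov, I. V. and Ryzhikov, V. V., \textit{Singular geometric averages for ergodic multiflows}. arXiv:2605.12695.

\bibitem[He84]{He84} Helgason, S., \textit{Groups and Geometric Analysis}. Academic Press, 1984.

\bibitem[Kn02]{Kn02} Knapp, A. W., \textit{Lie Groups Beyond an Introduction}, 2nd ed. Progress in Mathematics \textbf{140}, Birkh\"auser, 2002.

\bibitem[KT03]{KT03} Kozlov, V. V. and Treschev, D. V., \textit{On new forms of the ergodic theorem}. J. Dynam. Control Systems \textbf{9} (2003), 449--453.

\bibitem[Ma57]{Ma57} Mautner, F. I., \textit{Geodesic flows on symmetric Riemann spaces}. Ann. of Math. \textbf{65} (1957), 416--431.

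\bibitem[Mo66]{Mo66} Moore, C. C., \textit{Ergodicity of flows on homogeneous spaces}. Amer. J. Math. \textbf{88} (1966), 154--178.

\bibitem[Ne94]{Ne94} Nevo, A., \textit{Pointwise ergodic theorems for radial averages on simple Lie groups I}. Duke Math. J. \textbf{76} (1994), 113--140.

\bibitem[Ne97]{Ne97} Nevo, A., \textit{Pointwise ergodic theorems for radial averages on simple Lie groups II}. Duke Math. J. \textbf{86} (1997), 239--259.

\bibitem[Ne17]{Ne17} Nevo, A., \textit{Equidistribution in measure-preserving actions of semisimple groups: case of $SL_2(\R)$}. arXiv:1708.03886.

\bibitem[NS97]{NS97} Nevo, A. and Stein, E. M., \textit{Analogs of Wiener's ergodic theorems for semisimple groups I}. Ann. of Math. \textbf{145} (1997), 565--595.

\bibitem[Pi42]{Pi42} Pitt, H. R., \textit{Some generalizations of the ergodic theorem}. Proc. Cambridge Philos. Soc. \textbf{38} (1942), 325--343.

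\bibitem[Wi39]{Wi39} Wiener, N., \textit{The ergodic theorem}. Duke Math. J. \textbf{5} (1939), 1--18.

\bibitem[Zi84]{Zi84} Zimmer, R. J., \textit{Ergodic Theory and Semisimple Groups}. Monographs in Mathematics \textbf{81}, Birkh\"auser, 1984.

\end{thebibliography}
\end{document}
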